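\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}

\title{Toric Manifolds, Long Necks and Curvature Concentration\\ along the Calabi Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a toric manifold of complex dimension $n\ge 3$ with an arbitrary K\"ahler class. We construct K\"ahler metrics in this class whose Riemannian curvature is bounded by a fixed constant, and whose Calabi flows reach arbitrarily large scalar curvature, in $L^p$ for every $p>n$. Hence the curvature along the flow admits no bound in terms of the initial curvature. The same holds on toric surfaces with an extremal metric whose scalar curvature is negative somewhere. For the proof we compare the Calabi flow with a gradient flow on convex functions, and we show that the latter can blow up in finite time: a simplex collapses to a vertex of the moment polytope.
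\end{abstract}

\section{Introduction}

The Calabi flow $\partial_t\varphi=R_\varphi-\underline R$ was introduced to find extremal K\"ahler metrics \cite{Ca}. Chen conjectured that it exists for all time. Huang \cite{H} added to this conjecture that the curvature should stay bounded when the class contains an extremal metric. Assuming existence and such a bound, he proved convergence on relatively $K$-stable toric surfaces.

Much more is known now. The flow extends as long as the scalar curvature is bounded in $L^\infty$ (Chen--Cheng \cite{CC}), or in $L^p$ for some $p>n$ (Li--Zhang--Zheng \cite{LZZ}). Chen--Li--Wang--Zheng \cite{CLWZ} prove long time existence on every compact K\"ahler surface. On the other hand, a finite time singularity on $\mathbb{CP}^{10}$ is constructed in \cite{O}, and \cite{CLWZ} reports an example of Kitamura on $\mathbb{CP}^7$. These examples leave the dimensions $3\le n\le 6$ open.

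For a K\"ahler metric $\omega$ and $n<p\le\infty$, put
$$
\cR_p(\omega)=\sup_t\|R(\omega(t))\|_{L^p},
$$
where $\omega(t)$ is the maximal Calabi flow starting from $\omega$. By \cite{CC} and \cite{LZZ}, $\cR_p(\omega)=\infty$ if this flow exists only for finite time. So the following a priori estimate would give long time existence, together with a uniform bound on the scalar curvature.

\begin{ques}\label{q}
Fix $X$ and a K\"ahler class. Is $\cR_p(\omega)$ bounded, for some $p>n$, in terms of $\sup_X|Rm(\omega)|$?
\end{ques}

In this note we show that the answer is no on every toric manifold of dimension at least three.

Let $P$ be the moment polytope and $B(g)=\int_{\partial P}g\,d\sigma$. We call the $L^2$ gradient flow of $B$ on the cone of convex functions the \emph{limit flow}. If $f(t)$ is a limit flow, so is $Lf(t/L)$ for every $L>0$. Our first statement therefore says that the limit flow governs the Calabi flow of large initial data.

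\begin{thm}\label{compare}
Let $u(t)$ be the symplectic potentials of a toric Calabi flow, normalized by $u_t=-R$, and let $f(t)$ be a limit flow. As long as $u(t)$ exists,
$$
\|u(t)-f(t)\|_2^2\le\|u(0)-f(0)\|_2^2+2n|P|\,t .
$$
\end{thm}

Next we show that the limit flow develops singularities. Let $\theta_P$ be the extremal affine function. Stability is defined in Section \ref{stab}; it holds whenever the class contains an extremal metric.

\begin{thm}\label{blowup}
Let $P$ be stable. Suppose that $n\ge3$, or that $n=2$ and $\theta_P$ is negative at a vertex. Then there is a limit flow on a finite interval $[0,T)$, piecewise linear with two pieces, such that one piece collapses to a vertex and $\|f_t\|_\infty\to\infty$ as $t\to T$. For $n\ge3$,
$$
\|f_t\|_\infty\asymp (T-t)^{-\frac{n-2}{3n-2}} .
$$
\end{thm}

A large crease in the symplectic potential corresponds to a long thin neck in $X$, and such a neck can be made with bounded curvature. Thus the collapse can be seen in the Calabi flow itself.

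\begin{thm}\label{rate}
Under the assumptions of Theorem \ref{blowup}, there are toric invariant metrics $\omega_L$ in the given class, defined for large $L$, with $\sup_L\sup_X|Rm(\omega_L)|<\infty$ and, for all $n<p\le\infty$,
$$
\cR_p(\omega_L)\ge c\,L^{\frac{n-2}{n(n+2)}\left(1-\frac np\right)}\quad(n\ge3),
\qquad
\cR_p(\omega_L)\ge c\,(\log L)^{1-\frac2p}\quad(n=2).
$$
Here $c>0$, and $L$ is comparable to the Mabuchi distance from $\omega_L$ to a fixed metric.
\end{thm}

Finally, a second and much longer neck isolates the vertex from the rest of $X$. This removes the stability assumption and gives our main result.

\begin{thm}\label{main}
Let $X$ be a compact toric manifold of complex dimension $n\ge3$, with any K\"ahler class. There are toric invariant metrics $\omega_j$ in this class such that
$$
\sup_j\,\sup_X|Rm(\omega_j)|<\infty
\qquad\text{and}\qquad
\cR_p(\omega_j)\to\infty\ \text{ for every } n<p\le\infty .
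$$
\end{thm}

\begin{rmk}
These results fall short of deciding Chen's conjecture for $3\le n\le6$. The finite time singularity in Theorem \ref{blowup} belongs to the limit flow. Each individual Calabi flow in Theorems \ref{rate} and \ref{main} may well be smooth for all time, and for $n=2$ it is, by \cite{CLWZ}.
\end{rmk}

The functional $B$, and the picture of creases as long necks, are due to Donaldson \cite{D1}. The closest earlier work is that of Sz\'ekelyhidi \cite{S}. He treats the cone of convex functions inside $L^2(P)$ and identifies the asymptotic velocity of a toric Calabi flow with the optimal destabilizer. Theorem \ref{compare} is an elementary estimate in his framework. The new points are the collapsing solution and the concentration of curvature that it forces.

\section{Notations and Setup}

\subsection{Toric geometry}

We use \cite{A}, \cite{G} and \cite{D1}. Write $P=\{\ell_i\ge0\}\subset\R^n$, where the affine functions $\ell_i$ have primitive integral differentials. On the facet $\ell_i=0$, the measure $d\sigma$ is defined by $|d\sigma\wedge d\ell_i|=dx$. The volume form of an invariant metric pushes forward to a fixed multiple of $dx$. All norms, and the inner product $\langle\cdot,\cdot\rangle$, are taken with respect to $dx$.

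Invariant metrics are given by symplectic potentials. The Guillemin potential $u_0=\sum\ell_i\log\ell_i$ is one, and so is its sum with any smooth convex function on $\R^n$. The inverse Hessian $(u^{ij})$ of a symplectic potential is smooth up to $\partial P$. At a relative interior point of a face, its kernel is the conormal space of that face. Up to a fixed normalizing constant in the second formula,
\begin{equation}\label{curv}
R=-\sum u^{ij}_{\ ij},\qquad |Rm|^2=\sum u^{ij}_{\ kl}\,u^{kl}_{\ ij};
\end{equation}
see \cite{A} and \cite{D2}. If $g$ is smooth up to the boundary, or if $g=u$, then \cite[Lemma 3.3.5]{D1}
\begin{equation}\label{parts}
\int_P Rg\,dx=\int_{\partial P}g\,d\sigma-\int_P u^{ij}g_{ij}\,dx .
\end{equation}
The Calabi flow preserves toric invariance by uniqueness \cite{CH}, and it reads $u_t=\underline R-R$. We subtract $\underline R\,t$ from $u$, so that $u_t=-R$.

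\subsection{Stability}\label{stab}

Let $Q\subset P$ be a convex polytope with nonempty interior, and set
$$
B_Q(g)=\int_{Q\cap\partial P}g\,d\sigma .
$$
Thus the facets of $Q$ that cut through $P$ carry no measure. Let $\theta_Q$ be the affine function with $\int_Q\theta_Q\,g=B_Q(g)$ for all affine $g$.

Boundary values of a convex function are defined as limits along rays from an interior point. With this convention, every convex function is an increasing limit of piecewise linear convex functions. So it suffices to test the following inequalities on the latter.

\begin{defn}
$Q$ is \emph{semistable} if $\int_Q\theta_Q\,g\le B_Q(g)$ for all convex $g\in L^2(Q)$. The polytope $P$ is \emph{stable} if there are an interior point $x_0$ and $\lambda\in(0,1)$ such that
$$
\int_P\theta_P\,g\le(1-\lambda)B_P(g)
$$
for all convex $g\ge0$ with $g(x_0)=0$.
\end{defn}

Stability in this sense is uniform relative $K$-stability. It holds if the class contains an extremal metric \cite{CLS}.

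\subsection{The limit flow}

Extend $B_Q$ to $L^2(Q)$ by setting it equal to $+\infty$ on functions that are not convex. It is convex and positively homogeneous of degree one.

It is also lower semicontinuous. Indeed, convex functions that converge in $L^2$ converge locally uniformly in the interior. After subtracting supporting affine functions at an interior point $x_0$, they are nondecreasing along rays from $x_0$. For such a function, $B_Q(g)$ is the supremum over $r<1$ of $\int g(x_0+r(z-x_0))\,d\sigma(z)$, and each of these integrals passes to the limit.

By \cite{Br}, every $f_0$ with $B_Q(f_0)<\infty$ is the initial value of a unique gradient flow of $B_Q$, which we call the limit flow on $Q$. By homogeneity, it is the absolutely continuous curve of convex functions whose velocity $\Theta=-f_t$ satisfies, for almost every $t$,
\begin{equation}\label{limit}
\langle\Theta,g\rangle\le B_Q(g)\ \text{ for all convex } g,
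\qquad \langle\Theta,f\rangle=B_Q(f).
\end{equation}

\section{The Comparison Theorem}

\begin{proof}[Proof of Theorem \ref{compare}]
By \eqref{parts}, $\langle R,g\rangle\le B_P(g)$ for smooth convex $g$. This extends to piecewise linear convex $g$ by uniform approximation, and then to all convex $g\in L^2$ by monotone convergence. Taking $g=u$ in \eqref{parts} gives $\langle R,u\rangle=B_P(u)-n|P|$. Together with \eqref{limit}, we obtain for almost every $t$
\begin{align*}
\frac12\frac d{dt}\|u-f\|_2^2
&=\langle\Theta,u\rangle-\langle\Theta,f\rangle-\langle R,u\rangle+\langle R,f\rangle\\
&\le B_P(u)-B_P(f)-\big(B_P(u)-n|P|\big)+B_P(f)=n|P| .
\end{align*}
Integrating in time proves the theorem.
\end{proof}

We will use the theorem in the following form. Fix a limit flow $f$ and $T<\infty$. Suppose that $u^L$ is a Calabi flow on $[0,LT]$ with $\|u^L(0)-Lf(0)\|_2=O(\log L)$. Comparing it with $Lf(t/L)$ gives
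\begin{equation}\label{close}
\|L^{-1}u^L(Lt)-f(t)\|_2\le CL^{-1/2},\qquad 0\le t\le T .
\end{equation}

\section{Cutting a Corner}

From now on $n\ge2$. Choose a vertex of $P$, with $\theta_P<0$ there in the two-dimensional case of Theorem \ref{blowup}. By the Delzant condition, we may assume that this vertex is the origin, that $P$ lies in the positive orthant and agrees with it near the origin, and that $d\sigma$ is Lebesgue measure on the coordinate facets.

Put $s=x_1+\dots+x_n$. Let $s_0>0$ be the least value of $s$ at the other vertices, and fix $0<d<s_0$. Then
$$
P_d=P\cap\{s\le d\}
$$
is a simplex. For $\beta=(\beta_1,\dots,\beta_n)$ with $0<\beta_i<d$, let
$$
\Delta_\beta=\Big\{x:\ x_i\ge0,\ \sum x_i/\beta_i\le1\Big\}.
$$
In this section we show that $\Delta_\beta$ and its complement are semistable.

\begin{lem}\label{simplex}
$\Delta_\beta$ is semistable, and
$$
\theta_{\Delta_\beta}=(n+1)\sum_i\frac1{\beta_i}\Big(2-(n+2)\frac{x_i}{\beta_i}\Big).
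$$
\end{lem}

\begin{proof}
Substitute $y_i=x_i/\beta_i$. It suffices to show, on the standard simplex and for each $i$, that
$$
\int (n+1)\big(2-(n+2)y_i\big)\,g\,dy\le\int_{\{y_i=0\}}g
$$
for convex $g$, with equality for affine $g$.

Write $y=e_i+r(z-e_i)$ with $z$ in the facet $\{y_i=0\}$. Then $y_i=1-r$ and $dy=r^{n-1}dr\,dz$. The restriction $G(r)$ of $g$ to such a ray is convex. Let $F=r^{n+2}-r^{n+1}\le0$. The contribution of the ray to the left side is
$$
\int_0^1F''G\,dr=G(1)+\int_0^1F\,G''\le G(1),
$$
with equality if $G$ is affine.
\end{proof}

\begin{lem}\label{shell}
For $0<b<d$, the shell $Q=P\cap\{b\le s\le d\}$ is semistable.
\end{lem}

\begin{proof}
By symmetry, $\theta_Q$ is a function of $s$. Let $g$ be piecewise linear and convex, and let $G(s)$ be its mean over the slice at level $s$. This is the mean of $g(sy)$ over a fixed simplex, so $G$ is convex.

Each slice is a regular simplex, and the mean of $g$ over its boundary is at least $G(s)$. To see this, use convexity along rays from the centroid, and bound the value at the centroid by the boundary mean using Jensen's inequality. The push-forwards of $dx$ and $d\sigma$ under $s$ have densities $s^{n-1}/(n-1)!$ and $n(n-1)s^{n-2}/(n-1)!$. Hence
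$$
(n-1)!\Big(B_Q(g)-\int_Q\theta_Q\,g\Big)\ge\int_b^dF''G\,ds,
$$
where
$$
F''=s^{n-2}\big(n(n-1)-s\,\theta_Q(s)\big),\qquad F(b)=F'(b)=0 .
$$

By the definition of $\theta_Q$, the function $F''$ is orthogonal to $1$ and $s$ on $[b,d]$. So $F(d)=F'(d)=0$, and $F''$ changes sign at least twice in $(b,d)$. The factor $n(n-1)-s\theta_Q$ has degree at most two and is positive at $s=0$. Thus the signs of $F''$ are $+,-,+$.

It follows that $F\ge0$ on the two outer intervals by convexity, and then on the middle one by concavity. Therefore $\int F''G=\int FG''\ge0$.
\end{proof}

The next proof follows the compactness argument of \cite[Proposition 5.2.2]{D1}.

\begin{lem}\label{truncate}
Suppose $P$ is stable. If $\max\beta_i$ is small enough and $\max\beta_i\le2\min\beta_i$, then $Q=\overline{P\setminus\Delta_\beta}$ is semistable.
\end{lem}

\begin{proof}
Let $g\ge0$ be piecewise linear and convex on $Q$, with $g(x_0)=0$. We first prove two estimates, uniformly for small $\beta$.

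Let $K$ be a compact subset of the interior of $P$, and let $x\in K$. For small $\beta$, at least half of the lines through $x$ miss $\Delta_\beta$. On each of them, $g(x)$ is at most the sum of the two boundary values. Averaging over these lines gives
\begin{equation}\label{sup}
\sup_Kg\le C_KB_Q(g).
\end{equation}

Next fix $0<\eta<\min(d/2,1)$ and put $y=\beta_1\sum x_i/\beta_i$. The slices $\{y=r\}$ with $\beta_1\le r\le\eta$ are simplices in $Q$, of bounded shape and of diameter at most $C\eta$. As in Lemma \ref{shell}, the mean of $g$ on a slice is at most $C$ times its mean on the boundary of the slice. So the integral of $g$ over $Q\cap\{y\le\eta\}$ is at most $C\eta B_Q(g)$.

Since $g$ is nondecreasing along rays from $x_0$, the same bound holds for its integral over
$$
\{x_0+r(z-x_0):\ z\in Q\cap\partial P,\ 1-\eta\le r\le1\}.
$$
For small $\beta$, the rest of $Q$ lies in a compact subset $K_\eta$ of the interior of $P$. Indeed, the rays that end on the new facet are close to the segment from $x_0$ to the origin. Thus
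\begin{equation}\label{tail}
\int_{Q\setminus K_\eta}g\le C\eta\,B_Q(g),
\end{equation}
with $C$ independent of $\eta$.

Suppose now that the lemma fails for a sequence $\beta\to0$, with polytopes $Q_j$ and destabilizing functions $g_j$. Subtracting affine functions, we may assume $g_j\ge0$ and $g_j(x_0)=0$. By \eqref{sup} and \eqref{tail}, $B_{Q_j}(g_j)>0$. So we can scale to get
$$
B_{Q_j}(g_j)=1<\int_{Q_j}\theta_{Q_j}\,g_j .
$$
By \eqref{sup}, a subsequence converges locally uniformly to a convex function $g\ge0$ with $g(x_0)=0$. Since $\theta_{Q_j}\to\theta_P$, estimate \eqref{tail} gives $\int_P\theta_P\,g\ge1$. Monotonicity along rays and Fatou's lemma give $B_P(g)\le1$. This contradicts stability.
\end{proof}

\section{The Collapsing Simplex}

We treat two cases together.
\begin{itemize}
\item[(I)] $A=P$, under the assumptions of Theorem \ref{blowup}.
\item[(II)] $A=P_d$, where $P$ is arbitrary and $n\ge3$.
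\end{itemize}
Put $Q_\beta=\overline{A\setminus\Delta_\beta}$ and write
$$
\theta_{Q_\beta}=p_0+\sum p_ix_i .
$$
For small $\beta$, the coefficients $p_0,\dots,p_n$ are smooth bounded functions of $\beta$, and $p_0\to\theta_A(0)$ as $\beta\to0$.

\begin{prop}\label{collapse}
Let $b>0$ be small. There is $T<\infty$ such that the limit flow on $A$ starting from $f_0=(b-s)_+$ has the form
$$
f(t)=\ell(t)+h(t)\Big(1-\sum x_i/\beta_i(t)\Big)_+,\qquad0\le t<T,
$$
where $\ell(t)$ is affine with bounded time derivative, and $\max\beta_i\le2\min\beta_i$.

Let $m=(\beta_1\cdots\beta_n)^{1/n}$. As $t\to T$, both $m$ and $h$ decrease to $0$. Moreover $\|f_t\|_\infty\asymp1/m$ and $T-t\le Chm$, and
$$
h\asymp m^{\frac{2n}{n-2}},\quad T-t\asymp hm\quad(n\ge3),
\qquad\qquad h\ge e^{-C/m}\quad(n=2).
$$
\end{prop}

\begin{proof}
Put $a_i=h/\beta_i$ and $S=\sum1/\beta_j$, so that $f=\ell+(h-\sum a_ix_i)_+$. We require that $\Theta=-f_t$ equal $\theta_{\Delta_\beta}$ on $\Delta_\beta$ and $\theta_{Q_\beta}$ on $Q_\beta$. By Lemma \ref{simplex}, this is the system
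$$
\dot\ell=-\theta_{Q_\beta},\qquad
\dot h=-2(n+1)S+p_0,\qquad
\dot a_i=-\frac{(n+1)(n+2)}{\beta_i^2}-p_i .
$$
The initial values are $\ell=0$, $h=b$ and $a_i=1$.

Introduce a new time $r$ by $dt=h\,dr$, and denote $d/dr$ by a prime. Then
\begin{align}
(\log\beta_i)'&=(n+1)\Big(\frac{n+2}{\beta_i}-2S\Big)+p_0+p_i\beta_i,\label{beta}\\
(\log h)'&=-2(n+1)S+p_0 .\label{h}
\end{align}
Consider the region where $m\le b$ and $\beta_i\le2\beta_j$ for all $i,j$. There $n/m\le S\le2n/m$. At a point of this region where $\beta_i=2\beta_j$,
$$
\Big(\log\frac{\beta_i}{\beta_j}\Big)'=-\frac{(n+1)(n+2)}{\beta_i}+O(b)<0 .
$$
Averaging \eqref{beta} over $i$ gives
\begin{equation}\label{m}
(\log m)'=-\frac{(n+1)(n-2)}n\,S+p_0+O(m).
\end{equation}
For small $b$, it follows that $-m'\asymp1$ if $n\ge3$. If $n=2$, it follows that $-(\log m)'\asymp1$, because $\theta_P(0)<0$. In both cases the solution stays in the region and exists until $m$ decreases to $0$. By \eqref{h},
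$$
-(\log h)'\asymp1/m .
$$

Suppose $n\ge3$. Then the interval of $r$ is finite. By \eqref{h} and \eqref{m}, the function $\log h-\frac{2n}{n-2}\log m$ has bounded derivative. Hence $h\asymp m^{2n/(n-2)}$, and the remaining time is
$$
T-t=\int h\,dr\asymp hm .
$$

Suppose $n=2$. Then the interval of $r$ is infinite, so $h\to0$. Since $(1/m)'\asymp1/m$, the derivative of $\log h$ with respect to $1/m$ is bounded, which gives $h\ge e^{-C/m}$. Since $h\le-Cm\,h'$ and $m$ decreases, $T-t=\int h\,dr\le Chm$.

In both cases $\|\Theta\|_\infty\asymp1/m$ by Lemma \ref{simplex}, and $\|\Theta\|_2\le C(1+m^{n/2-1})$. So $f$ is a Lipschitz curve of convex functions in $L^2(A)$, with $f(T)=\ell(T)$.

It remains to check \eqref{limit}. The simplex $\Delta_\beta$ is semistable by Lemma \ref{simplex}. In case (I), $Q_\beta$ is semistable by Lemma \ref{truncate}. In case (II), the system is symmetric in the indices, so the $\beta_i$ remain equal and Lemma \ref{shell} applies. Adding the two inequalities gives
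$$
\langle\Theta,g\rangle\le B_{\Delta_\beta}(g)+B_{Q_\beta}(g)=B_A(g)
$$
for all convex $g$. Equality holds for $g=f$, since $f$ is affine on each piece.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowup}]
Apply case (I). For $n\ge3$ we have $T-t\asymp m^{(3n-2)/(n-2)}$, which gives the rate.
\end{proof}

\section{Curvature Concentration}

\subsection{Long necks with bounded curvature}

Fix $b<d$ as in Proposition \ref{collapse}. For $c\in\{b,d\}$, choose a smooth function $0\le\chi_c\le1$ on $\R$ that equals $1$ near $c$. We take the two supports to be disjoint compact subsets of $(0,s_0)$. For $N\ge2$, define the smooth convex function
$$
w_{c,N}(s)=\int_s^\infty\frac{(r-s)\,\chi_c(r)}{(r-c)^2+(\pi/N)^2}\,dr .
$$

\begin{lem}\label{neck}
On $P$ we have $|w_{c,N}(s)-N(c-s)_+|\le C\log N$. The metrics with symplectic potentials
$$
u_0+w_{b,N}(s)\qquad\text{and}\qquad u_0+w_{b,N}(s)+w_{d,N'}(s)
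$$
have Riemannian curvature bounded independently of $N$ and $N'$.
\end{lem}

\begin{proof}
We have $\int w_{c,N}''=N+O(1)$ and $\int|r-c|\,w_{c,N}''(r)\,dr=O(\log N)$. Since $|(r-s)_+-(c-s)_+|\le|r-c|$, the first claim follows.

Let $H_0=(u_0^{ij})$, $\xi=(1,\dots,1)$ and $q=H_0(\xi,\xi)$. Then $q>0$ on $P\cap\{0<s<s_0\}$, boundary included. Otherwise $s$ would be constant on a face meeting this set, and that face would have a vertex with $0<s<s_0$.

Near the support of $\chi_c$, the Hessian of either potential is a rank one perturbation of that of $u_0$. Its inverse is
$$
H_0-\frac{\chi_c(s)\;H_0\xi\otimes H_0\xi}{(s-c)^2+(\pi/N)^2+\chi_c(s)\,q},
$$
with $N'$ in place of $N$ if $c=d$. The denominator has a positive lower bound on $P$ that is independent of $N$. Away from the supports, the inverse Hessian is $H_0$. So it is uniformly bounded in $C^2(P)$, and \eqref{curv} bounds the curvature.
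\end{proof}

\subsection{Detecting the collapse}

Let $f,h,\beta,m,T$ be as in Proposition \ref{collapse}. Put $D_t=\Delta_{\beta(t)/2}$, so that $|D_t|\asymp m(t)^n$.

\begin{lem}\label{detect}
There is $c>0$ with the following property. Let $t$ be close enough to $T$, and let $u$ be a Calabi flow on $[0,LT]$. Suppose that for some function $g$ independent of time,
$$
\|L^{-1}u(Lt')-g-f(t')\|_{L^2(A)}\le\tfrac1{16}\,h(t)\,|D_t|^{1/2}
\qquad\text{for } t'=t\text{ and } t'=T .
$$
Then at some time in $[Lt,LT]$ we have $\|R\|_p\ge c\,m(t)^{n/p-1}$ for all $1\le p\le\infty$.
\end{lem}

\begin{proof}
On $D_t$,
$$
f(t)-f(T)\ge\tfrac12h-C(T-t)\ge\tfrac14h,
$$
because $T-t\le Chm$ and $m$ is small. By the Cauchy--Schwarz inequality, the mean over $D_t$ of
$$
L^{-1}\big(u(Lt)-u(LT)\big)=\int_t^TR(Lt')\,dt'
$$
is then at least $h/8$. So at some time the mean of $R$ over $D_t$ is at least $h/(8(T-t))\ge c/m$. H\"older's inequality finishes the proof.
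\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
We use case (I). Let $\omega_L$ have symplectic potential $u_0+w_{b,L}(s)$. By Lemma \ref{neck}, its curvature is uniformly bounded and its potential is $Lf_0+O(\log L)$. The Mabuchi distance between invariant metrics is, up to normalization, the $L^2$ distance of their symplectic potentials. So the distance from $\omega_L$ to the Guillemin metric is comparable to $L$.

If the flow from $\omega_L$ does not exist on $[0,LT]$, then $\cR_p(\omega_L)=\infty$ and there is nothing to prove. Otherwise \eqref{close} holds, and Lemma \ref{detect} applies with $g=0$ as soon as
$$
h\,m^{n/2}\ge C'L^{-1/2}.
$$
For $n\ge3$ the left side is comparable to $m^{n(n+2)/(2(n-2))}$, so we choose $t$ with
$$
m(t)=C''L^{-\frac{n-2}{n(n+2)}} .
$$
For $n=2$ it is at least $me^{-C/m}$, so we choose $m(t)=C''/\log L$. In both cases $C''$ is a large constant, and Lemma \ref{detect} gives the stated bound.
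\end{proof}

\begin{rmk}
The hypothesis for $n=2$ holds on every Hirzebruch surface $\mathbb F_k$ with $k\ge3$, for suitable classes. Take
$$
P=\{x_1\ge0,\ 0\le x_2\le1-\epsilon,\ x_1+kx_2\le k\}.
$$
It is stable, because every class on $\mathbb F_k$ contains an extremal metric \cite{Ca}. As $\epsilon\to0$, $P$ tends to a triangle with barycentric coordinates $y_1=x_1/k$, $y_2=x_2$ and $y_3=1-y_1-y_2$. The computation in Lemma \ref{simplex}, applied to all three edges, shows that $\theta_P$ tends to
$$
\tfrac1k(6-12y_1)+(6-12y_2)+\tfrac1k(6-12y_3).
$$
At $(0,1)$ this equals $6(2-k)/k<0$.
\end{rmk}

\subsection{Arbitrary K\"ahler classes}

We now use case (II), so $f$ denotes the limit flow on $P_d$ starting from $f_0=(b-s)_+$. Put $\rho=(d-s)_+$. Let $f^M$ be the limit flow on $P$ starting from $f_0+M\rho$.

\begin{lem}\label{isolate}
As $M\to\infty$, $f^M(t)-M\rho\to f(t)$ in $L^2(P_d)$, uniformly for $0\le t\le T$.
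\end{lem}

\begin{proof}
We use the convergence theorem for gradient flows \cite[Theorems 3.66 and 3.74]{At}. Let $\Phi_M$ and $\Phi$ be proper, convex, lower semicontinuous functionals on a Hilbert space. Assume:
\begin{itemize}
\item[(a)] $\liminf\Phi_M(v_M)\ge\Phi(v)$ whenever $v_M\to v$ weakly;
\item[(b)] for each $v$ there are $v_M\to v$ strongly with $\Phi_M(v_M)\to\Phi(v)$.
\end{itemize}
Then the gradient flows of $\Phi_M$, from a fixed point in all the domains, converge to that of $\Phi$ uniformly on bounded time intervals.

Let $P'=P\cap\{s\ge d\}$. On $L^2(P)=L^2(P_d)\oplus L^2(P')$, define
$$
\Phi_M(v)=B_P(v+M\rho)-MB_P(\rho),\qquad
\Phi(v)=B_{P_d}(v|_{P_d})+B_{P'}(v|_{P'}).
$$
The gradient flow of $\Phi_M$ from $f_0$ is $f^M-M\rho$. The gradient flow of $\Phi$ consists of the limit flows on the two pieces. So it suffices to check (a) and (b).

If $v+M\rho$ is convex, then $v$ is convex on each piece and $\Phi_M(v)=\Phi(v)$. Hence $\Phi_M\ge\Phi$. This gives (a), since $\Phi$ is weakly lower semicontinuous.

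For (b) we may assume $\Phi(v)<\infty$. By monotone approximation and a diagonal argument, we may also assume that $v=v_1$ on $P_d$ and $v=v_2$ on $P'$, where $v_1,v_2$ are piecewise linear convex functions on $\R^n$. Set
$$
v_M=\max\{v_1+M(d-s),\,v_2\}-M\rho .
$$
Then $v_M+M\rho$ is convex. The functions $v_M$ are uniformly bounded and converge to $v$ at every point with $s\ne d$. The hyperplane $s=d$ has measure zero for both $dx$ and $d\sigma$. So $v_M\to v$ in $L^2$ and $\Phi_M(v_M)\to\Phi(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t_j\to T$ and put $\epsilon_j=\frac1{32}h(t_j)|D_{t_j}|^{1/2}$. By Lemma \ref{isolate}, there is $M_j\ge1$ such that
$$
\|f^{M_j}(t)-M_j\rho-f(t)\|_{L^2(P_d)}\le\epsilon_j,\qquad0\le t\le T .
$$
Let $\omega_j$ have symplectic potential
$$
u_0+w_{b,L}(s)+w_{d,M_jL}(s),
$$
where $L=L_j$ is to be chosen. By Lemma \ref{neck}, the curvature of $\omega_j$ is bounded independently of $j$ and $L$. For fixed $j$, the potential is $L(f_0+M_j\rho)+O(\log L)$.

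Take $L_j$ so large that the right side of \eqref{close}, for the limit flow $f^{M_j}$, is at most $\epsilon_j$. If the Calabi flow from $\omega_j$ does not exist on $[0,L_jT]$, then $\cR_p(\omega_j)=\infty$. Otherwise Lemma \ref{detect} applies with $g=M_j\rho$ and gives
$$
\cR_p(\omega_j)\ge c\,m(t_j)^{n/p-1}.
$$
The right side tends to infinity for every $p>n$.
\end{proof}

\section{Discussion}

The role of the dimension is visible in \eqref{m}. The simplex corresponds to a cap of $X$, attached to the rest of the manifold by a neck. Its Calabi energy is of order $m^{n-2}$. For $n\ge3$ the cap lowers its energy by shrinking, and it does so whatever the surrounding geometry is. For $n=2$ the leading term in \eqref{m} vanishes, and the sign of the surrounding scalar curvature decides.

The velocity $\Theta$ of the collapsing solution stays bounded in $L^n$. So the range $p>n$ is the best that this construction gives. It is also exactly the range of the extension theorem in \cite{LZZ}.

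The construction does not produce a singularity of the Calabi flow, because the neck is used up as the cap shrinks. For $n\ge3$ the strength of the crease is $Lh/m\asymp Lm^{(n+2)/(n-2)}$, which tends to zero with $m$, and \eqref{close} gives no information once $m$ is below a negative power of $L$.

Thus a proof of long time existence in dimensions $3\le n\le6$ cannot come from a bound on $\cR_p$ in terms of the initial curvature alone. Such a bound must depend on time, or on further data such as the Mabuchi distance. It would be interesting to know whether Theorem \ref{main} holds on every compact K\"ahler manifold of dimension at least three.

\begin{thebibliography}{99}

\bibitem{A} M. Abreu, {\em K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem{At} H. Attouch, {\em Variational Convergence for Functions and Operators}, Pitman, 1984.

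\bibitem{Br} H. Br\'ezis, {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{Ca} E. Calabi, {\em Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982), 259--290.

\bibitem{CLS} B. Chen, A.-M. Li and L. Sheng, {\em Uniform $K$-stability for extremal metrics on toric varieties}, J. Differential Equations 257 (2014), 1487--1500.

\bibitem{CC} X.X. Chen and J. Cheng, {\em On the constant scalar curvature K\"ahler metrics (I): A priori estimates}, J. Amer. Math. Soc. 34 (2021), 909--936.

\bibitem{CH} X.X. Chen and W.Y. He, {\em On the Calabi flow}, Amer. J. Math. 130 (2008), 539--570.

\bibitem{CLWZ} X.X. Chen, H. Li, B. Wang and K. Zheng, {\em Long-time existence of the Calabi flow on compact K\"ahler surfaces}, arXiv:2612.22487.

\bibitem{D1} S.K. Donaldson, {\em Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002), 289--349.

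\bibitem{D2} S.K. Donaldson, {\em Interior estimates for solutions of Abreu's equation}, Collect. Math. 56 (2005), 103--142.

\bibitem{G} V. Guillemin, {\em K\"ahler structures on toric varieties}, J. Differential Geom. 40 (1994), 285--309.

\bibitem{H} H. Huang, {\em Toric surfaces, $K$-stability and Calabi flow}, arXiv preprint, 2012.

\bibitem{LZZ} H. Li, L. Zhang and K. Zheng, {\em Calabi flow with bounded $L^p$ scalar curvature}, arXiv:2312.05816.

\bibitem{O} OpenAI, {\em A finite-time singularity of Calabi flow on projective space}, preprint, 2026, github.com/openai/math.

\bibitem{S} G. Sz\'ekelyhidi, {\em Optimal test-configurations for toric varieties}, J. Differential Geom. 80 (2008), 501--523.

\end{thebibliography}
\end{document}
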